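\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[utf8]{inputenc}
\usepackage[top=35mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf k}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{{\mathcal C}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\El}{E\ell}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hg}{\hat\gamma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
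\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Aromatic trees with torsion and curvature]
{The universal Lie-Rinehart algebras of aromatic trees with torsion and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad, Manchon and Munthe-Kaas showed that aromatic trees form the free
tracial Lie-Rinehart algebra with a flat torsion-free connection. We remove both
hypotheses on the connection. We construct the free tracial object for arbitrary
connections, and for every class defined by the vanishing of curvature operations
or of their traces. In characteristic zero we describe it by graphs and determine
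the additional identities valid in each finite rank. There is no such identity
among vector fields of degree $n$ when the rank is at least $\lfloor 3n/2\rfloor$,
and this bound is optimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

B-series expand numerical integrators on $\RR^d$ in terms of rooted trees. They
can be handled without reference to the dimension because trees span the free
pre-Lie algebra \cite{CL}. Questions of volume preservation bring in divergences,
and with them \emph{aromas}, which are directed cycles with trees attached. The
resulting aromatic B-series describe the local affine equivariant maps of vector
fields \cite{MV}. Fl{\o}ystad, Manchon and Munthe-Kaas found their algebraic
characterization.

\begin{theorem}[\cite{FMM}]\label{th:FMM}
Colored aromatic trees form the free tracial Lie-Rinehart algebra with a flat and
torsion-free connection.
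\end{theorem}

(The trace has to be normalized, see Remark~\ref{rem:T3}.) Rahm \cite{Rahm} and
Busnot Laurent, Munthe-Kaas and Venkatesh \cite{BMV} have recently extended this
theorem to flat connections with parallel torsion, the post-Lie geometry of Lie
groups. For symmetric and reductive homogeneous spaces the free algebras have been
studied without functions and traces \cite{MS,Stava}; see \cite{AEMM} for general
connections. This leaves two questions. \emph{What is the free tracial object for
an arbitrary connection, or under arbitrary conditions on its curvature? And does
it account for all identities which hold in geometry?}

We answer both. A \emph{curvature operation} is a linear combination of composites
of the torsion, the curvature and their covariant derivatives. A \emph{type}
prescribes the vanishing of some curvature operations and of the traces of some
others. The seven \emph{classical} types are those of arbitrary, torsion-free,
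flat, pre-Lie, post-Lie, locally symmetric and locally reductive connections.
Ricci-flat connections give another example. To a type and a set $\C$ of colors we
attach a Lie-Rinehart algebra $(L_\C,R_\C)$ of aromatic trees, with black vertices
for vector fields and white vertices for curvature operations.

\begin{main}
Fix any type.
\begin{itemize}
\item[a.] Over any field, $(L_\C,R_\C)$ is the free tracial Lie-Rinehart algebra of
this type on $\C$ (Theorem~\ref{thm:univ}).
\item[b.] In characteristic zero it is spanned by graphs, subject only to
relabeling and to local relations among the white vertices. The identities of all
algebras of this type and of rank at most $d$ are exactly the linear combinations
of antisymmetrizations over more than $d$ edges (Theorem~\ref{thm:rank}).
\item[c.] In characteristic zero, $L_\C$ contains no nonzero such identity of degree
$n$ if $d\ge\lfloor 3n/2\rfloor$. For arbitrary connections and $|\C|\ge n$ this is
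optimal. For torsion-free types the optimal bound is $d\ge n$
(Theorem~\ref{thm:range}).
\item[d.] For the seven classical types over $\RR$, no nonzero element of $L_\C$ or
$R_\C$ vanishes on all manifolds of the type (Theorems~\ref{thm:rank}
and~\ref{thm:inv}). For some other types this fails (Example~\ref{ex:nil}).
\end{itemize}
\end{main}

The closest geometric result is due to Markl \cite{Markl}. He proved that in
dimension at least $2n-1$ the natural $n$-linear operators on vector fields, for an
unrestricted connection, are freely generated by covariant derivatives, brackets
and traces. Generating tensors with exact Bianchi--Ricci symmetries were then
constructed by Jany\v ska and Markl \cite{JM}. These papers contain the geometric
content of Parts b and d for arbitrary and torsion-free connections in that range
of dimensions. Part c replaces $2n-1$ by the exact threshold for linear
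independence.

Our description of aromas as a commutator quotient follows \cite{FMM}, and is
familiar from wheeled operads \cite{MMS}. The use of invariant theory in Part b
follows Razmyslov and Procesi \cite{Raz,Pro1}, and the use of nonreduced
coefficient rings follows \cite{Pro2}.

\section{Lie-Rinehart algebras with connection}

After fixing notation we define traces in the presence of torsion, and then the
types for which we shall construct free objects.

\subsection{Reminder on connections}
Let $\kk$ be a field and $R$ a unital commutative $\kk$-algebra. A
\emph{Lie-Rinehart algebra} $(L,R)$ is an $R$-module $L$ with a $\kk$-Lie bracket
$\br{-,-}$ and an $R$-linear Lie homomorphism $L\to\Der_\kk(R)$, written
$X\rhd f$, such that $\br{X,fY}=(X\rhd f)Y+f\br{X,Y}$. A \emph{connection} is a
$\kk$-bilinear product $X\rhd Y$ on $L$, linear over $R$ in $X$, with
$X\rhd(fY)=(X\rhd f)Y+f(X\rhd Y)$.

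Forgetting $R$ leaves a \emph{connection algebra}: a Lie algebra with a second
bilinear product $\rhd$. Its torsion and curvature are
\begin{align*}
T(X,Y)&=X\rhd Y-Y\rhd X-\br{X,Y},\\
K(X,Y,Z)&=X\rhd(Y\rhd Z)-Y\rhd(X\rhd Z)-\br{X,Y}\rhd Z.
\end{align*}
For a multilinear map $P\colon L^m\to L$ with $m\ge0$, and
$\mathbf X=(X_1,\dots,X_m)$, put
\begin{equation}\label{eq:nabla}
\nabla P(Y,\mathbf X)=(\nabla_YP)(\mathbf X)
=Y\rhd P(\mathbf X)-\sum_iP(\dots,Y\rhd X_i,\dots).
\end{equation}
The operator $\nabla_Y$ obeys the Leibniz rule for composition of multilinear maps.
For $X\in L$ we write $dX=\nabla X$, so that $dX(Y)=Y\rhd X$. The Ricci and Bianchi
identities read
\begin{align}
\nabla^2P(X,Y,\mathbf X)-\nabla^2P(Y,X,\mathbf X)
&=K(X,Y,P(\mathbf X))-\nabla P(T(X,Y),\mathbf X)\label{eq:ricci}\\
&\qquad-\textstyle\sum_iP(\dots,K(X,Y,X_i),\dots),\notag\\
\textstyle\sum_\circlearrowright K(X,Y,Z)
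&=\textstyle\sum_\circlearrowright\big(\nabla T(X,Y,Z)+T(T(X,Y),Z)\big),
\label{eq:b1}\\
\textstyle\sum_\circlearrowright\nabla K(X,Y,Z,W)
&=-\textstyle\sum_\circlearrowright K(T(X,Y),Z,W),\label{eq:b2}
\end{align}
with cyclic sums over $X,Y,Z$. They follow from the definitions and the Jacobi
identity, and so hold in every connection algebra.

Let $\cN$ be the operad generated by all $\nabla^jT$ and $\nabla^jK$ among the
multilinear operations of connection algebras. The elements of $\cN(m)$, $m\ge2$,
are the \emph{curvature operations}. They are stable under $\nabla$. In a
Lie-Rinehart algebra they are $R$-multilinear, and so are the maps $\nabla^mX$.

\begin{lemma}\label{lem:partial}
Let $L'\subseteq L$ be connection algebras. Let $\mathcal E\subseteq\End_\kk(L)$ be a
subspace which is closed under composition and under $\nabla_X$, and contains $dX$
and $T(X,-)$, for all $X\in L'$. Let $P$ be a curvature operation, or $\nabla^mX$
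with $X\in L'$. Fixing all but one of the arguments of $P$ in $L'$ gives an element
of $\mathcal E$.
\end{lemma}

\begin{proof}
Call a multilinear map good if it preserves $L'$ and has this property. Elements of
$L'$ are good, $T$ is good, and linear combinations and composites of good maps are
good. If $P$ is good then so is $\nabla P$. Indeed, for the first argument
\eqref{eq:nabla} gives
\[\nabla P(-,\mathbf X)=d(P(\mathbf X))-\sum_iP(X_1,\dots,-,\dots,X_m)\circ dX_i,\]
and each other partial map of $\nabla P$ is $\nabla_Y$ of a partial map of $P$,
minus partial maps of $P$. It remains to treat $K$. For $Z\in L'$ the map
$K(-,-,Z)$ is good by \eqref{eq:ricci} with $P=Z$. Then \eqref{eq:b1} shows
$K(X,Y,-)\in\mathcal E$.
\end{proof}

\subsection{Tracial Lie-Rinehart algebras}
For $\omega\in\Hom_R(L,R)$ let $\omega\cdot X$ be the endomorphism
$Z\mapsto\omega(Z)X$. Put $df(Z)=Z\rhd f$ and
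$(\nabla_Y\omega)(Z)=Y\rhd\omega(Z)-\omega(Y\rhd Z)$. For $\phi\in\End_R(L)$ we have
\begin{equation}\label{eq:rankone}
\begin{gathered}
\phi\circ(\omega\cdot X)=\omega\cdot\phi(X),\qquad
(\omega\cdot X)\circ\phi=(\omega\phi)\cdot X,\\
\nabla_Y(\omega\cdot X)=(\nabla_Y\omega)\cdot X+\omega\cdot(Y\rhd X),\qquad
d(fX)=f\,dX+df\cdot X.
\end{gathered}
\end{equation}

\begin{definition}\label{def:trace}
A \emph{word} $w(\mathbf X)$ in elements of $L$ is a nonempty product of
endomorphisms $\nabla_{Y_1}\cdots\nabla_{Y_j}\phi$, where $j\ge0$ and $\phi$ is some
$dX$ or $T(X,-)$. The $R$-span $\El(L)$ of the words is the algebra of
\emph{elementary endomorphisms}. We call $L$ \emph{tracial} if it is equipped with a
connection and an $R$-linear map $\tau\colon\El(L)\to R$ such that
\begin{itemize}
\item[(T1)] $\tau(\phi\circ\psi)=\tau(\psi\circ\phi)$,
\item[(T2)] $\tau(\nabla_X\phi)=X\rhd\tau(\phi)$,
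\item[(T3)] $\tau(df\cdot X)=X\rhd f$.
\end{itemize}
A \emph{homomorphism} $(\alpha,\gamma)\colon(L,R)\to(L',R')$ of tracial algebras
preserves the algebra and module structures, the bracket and both products $\rhd$,
and satisfies $\gamma\tau(w(\mathbf X))=\tau(w(\alpha\mathbf X))$ for all words.
\end{definition}

When $T=0$, the algebra $\El(L)$ is that of \cite{FMM}. If $L$ is finitely generated
and projective, as it is for a Lie algebroid, then $\End_R(L)$ is spanned by the
maps $\omega\cdot X$. By \eqref{eq:rankone} the ordinary trace
$\tau(\omega\cdot X)=\omega(X)$ then satisfies the axioms for any connection. An
algebra \emph{of rank at most $d$} will mean such a projective algebra, of rank at
most $d$, with its ordinary trace.

\begin{remark}\label{rem:T3}
Axiom (T3) is the Leibniz rule for $\Div=\tau\circ d$. It is not listed in
\cite{FMM}, but Theorem~\ref{th:FMM} needs it. On the vector fields of $\RR$, twice
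the ordinary trace satisfies (T1) and (T2). For the aroma $a=\Div(\bullet)$,
aromatic trees satisfy $\tau(da\cdot\bullet)=\bullet\rhd a$. A homomorphism with
$\bullet\mapsto g\partial$ would send the two sides to $4gg''$ and $2gg''$.
\end{remark}

Call a form $\omega$ \emph{admissible} if, for all $X$, the map $\omega\cdot X$ is
elementary and has trace $\omega(X)$.

\begin{lemma}\label{lem:adm}
In a tracial algebra the admissible forms are an $R$-module which contains every
$df$. It is stable under $\nabla_Y$, and under $\omega\mapsto\omega\phi$ for
$\phi\in\El(L)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:rankone} together with (T3), (T2) and (T1) respectively.
\end{proof}

\subsection{Types of connections}

\begin{definition}
A \emph{type} is a pair $\Sigma=(\Sigma_1,\Sigma_0)$ of sets of curvature operations.
A tracial algebra is \emph{of type $\Sigma$} if $P=0$ for all $P\in\Sigma_1$, and
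$\tau(Q(\mathbf X,-))=0$ for all $Q\in\Sigma_0$ and all $\mathbf X$.
\end{definition}

These traces are defined by Lemma~\ref{lem:partial}. By \eqref{eq:nabla} and (T2) the
conditions for $P$ and $Q$ imply those for $\nabla P$ and $\nabla Q$. \emph{We always
enlarge $\Sigma_1$ and $\Sigma_0$ so that they are stable under $\nabla$.} The seven
classical types have $\Sigma_0=\emptyset$. We divide them into two groups, and list
generators of $\Sigma_1$.
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\textit{basic types}}&\multicolumn{2}{c}{\textit{invariant types}}\\
\hline
\text{arbitrary}&\text{none}&\text{post-Lie}&\nabla T,\ K\\
\text{torsion-free}&T&\text{locally symmetric}&T,\ \nabla K\\
\text{flat}&K&\text{locally reductive}&\nabla T,\ \nabla K\\
\text{pre-Lie}&T,\ K&&
\end{array}
\]
Ricci-flatness is imposed by putting $Q(X,Y,Z)=K(Z,X,Y)$ in $\Sigma_0$.

\section{Aromatic trees with torsion and curvature}\label{sec:trees}

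Fix a type $\Sigma$ and a finite nonempty set $\C$ of colors. In this section we
build the algebra of aromatic trees and its trace. The field is arbitrary.

\subsection{Trees, marked trees and aromas}
Let $F_\C$ be the free connection algebra on $\C$ subject to the identities
$\Sigma_1$. It is graded, with $\C$ as a basis in degree one. Put
$\C'=\C\sqcup\{z\}$. The elements $e=e(z)$ of $F_{\C'}$ which are linear in $z$ form an
associative algebra under substitution. It acts faithfully on $F_{\C'}$ and preserves
$F_\C$. Let $E_\C$ be the span, in this algebra, of the words in elements of $F_\C$.

A \emph{tree} is a composite, with no argument left open, of operations $\nabla^mc$
with $c\in\C$, $m\ge0$ (black vertices) and of curvature operations (white vertices).
A \emph{marked tree} is a nonempty such composite with exactly one open argument, in
which we put $z$. The Leibniz rule says that $\nabla_s$ acts on both by
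\emph{grafting}: sum over the vertices, replace the operation $P$ at the vertex by
$\nabla P$, and put $s$ in the new argument.

\begin{lemma}\label{lem:span}
The trees span $F_\C$, and the marked trees span $E_\C$.
\end{lemma}

\begin{proof}
The span of the trees contains $\C$ and is closed under $T$ and, by grafting, under
$\rhd$. So it is also closed under the bracket. The span of the marked trees contains
$z\rhd t$ and $T(t,z)$ for each tree $t$, and is closed under products and under
$\nabla_s$. So it contains $E_\C$. Lemma~\ref{lem:partial} gives the other inclusion.
\end{proof}

\begin{definition}
The space $A_\C$ of \emph{aromas} is the quotient of $E_\C$ by the span of the
commutators and of the elements $Q(t_1,\dots,t_{m-1},z)$ with $Q\in\Sigma_0$ and
$t_i\in F_\C$. We put
\[R_\C=\Sym(A_\C),\qquad L_\C=R_\C\otimes_\kk F_\C.\]
\end{definition}

The class $[e]\in A_\C$ of a marked tree is drawn by joining its root to its open
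argument. In the pre-Lie type there are no white vertices, and by \cite{CL} we recover
the trees, marked trees and aromas of \cite{FMM}.

For $s\in F_\C$ the derivation $\nabla_s$ of $E_\C$ descends to $A_\C$, because $\Sigma_0$
is stable under $\nabla$. The operator $[\nabla_s,\nabla_t]-\nabla_{\br{s,t}}$ on $E_\C$
is the commutator with $K(s,t,z)\in E_\C$, and so vanishes on $A_\C$. Thus the Lie
algebra $F_\C$ acts on $A_\C$, and by derivations on $R_\C$.

\subsection{The Lie-Rinehart algebra of aromatic trees}
Suppose that the Lie algebra $F_\C$ acts by derivations on a commutative algebra $S$.
Then $S\otimes F_\C$ is a Lie-Rinehart algebra over $S$ with connection, where
\begin{equation}\label{eq:ext}
\begin{aligned}
qs\rhd rt&=q(s\rhd r)t+qr(s\rhd t),\\
\br{qs,rt}&=q(s\rhd r)t-r(t\rhd q)s+qr\br{s,t}.
\end{aligned}
\end{equation}
It satisfies $\Sigma_1$, since these identities are $S$-multilinear and hold on $F_\C$.
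An element of $E_\C$ acts on it as an elementary endomorphism, hence $S$-linearly.

To define a trace we must know that a marked tree is determined by the endomorphism it
induces, even modulo endomorphisms of finite rank.

\begin{lemma}\label{lem:sep}
If $e\in E_\C$ is nonzero, then $e(F_\C)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Let $O$ be the divided power algebra, with basis $x^{[j]}$, $j\ge0$, and derivation
$\partial x^{[j]}=x^{[j-1]}$. Let $O_j$ be the ideal spanned by the $x^{[i]}$ with
$i\ge j$. Fix $c\in\C$. Let $F_{\C'}$ act on $O$ so that $c$ acts as $\partial$, while
the other generators and all elements of degree at least two act as zero. Filter
$M=O\otimes F_{\C'}$ by $M_j=O_jM$. By \eqref{eq:ext} both products lower the filtration
by at most one, and $M_j\rhd M\subseteq M_j$.

Let $\theta\colon F_\C\to M$ be the homomorphism which sends $c$ to $c+x^{[m]}z$ and fixes
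the other colors. Put $t_0=c$ and $t_{j+1}=c\rhd t_j$. Induction on $j\le m$ gives
$\theta(t_j)\equiv t_j+x^{[m-j]}z$ modulo $M_{m-j+1}$. In particular
\begin{equation}\label{eq:tm}
\theta(t_m)\equiv t_m+z\pmod{M_1}.
\end{equation}
Let $m$ exceed the number of products in each monomial of $e$. Replacing $c$ by
$\theta(c)$ inside $e$ then has no effect modulo $M_1$. As $e$ acts $O$-linearly, we get
\[\theta(e(t_m))\equiv e(t_m)+e(z)\pmod{M_1}.\]
Hence $e(t_m)\neq0$ for all large $m$. All components of $e(t_m)$ have degree greater
than $m$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $S$ be as above and let $\lambda\colon A_\C\to S$ be a map of $F_\C$-modules. Then
$S\otimes F_\C$ is tracial of type $\Sigma$, with $\tau(e)=\lambda[e]$ for $e\in E_\C$. In
particular $(L_\C,R_\C)$ is tracial of type $\Sigma$.
\end{proposition}

\begin{proof}
Write $L=S\otimes F_\C$, and let $\mathcal F$ be the span of all maps $\omega\cdot X$.
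Since $L$ is free, $\mathcal F\cong\Hom_S(L,S)\otimes_SL$. We claim that
\[\hat E=(S\otimes E_\C)\oplus\mathcal F\longrightarrow\End_S(L)\]
is injective. Suppose that $\sum r_ie_i$ acts as an element of $\mathcal F$, with the
$r_i\in S$ linearly independent over $\kk$. Its image lies in $S\otimes F_0$ for some
finite-dimensional $F_0\subseteq F_\C$. So $e_i(F_\C)\subseteq F_0$, and $e_i=0$ by
Lemma~\ref{lem:sep}. This proves the claim.

By \eqref{eq:rankone}, $\hat E$ is closed under composition and under $\nabla_Y$. It
contains $d(rt)=r\,dt+dr\cdot t$ and $T(rt,-)=rT(t,-)$, hence all of $\El(L)$. Define
$\tau(re)=r\lambda[e]$ and $\tau(\omega\cdot X)=\omega(X)$. Then (T3) holds. Axioms (T1)
and (T2) hold on $S\otimes E_\C$ by the definition of the module $A_\C$, and they follow
from \eqref{eq:rankone} when one of the endomorphisms is in $\mathcal F$. Finally, for
$Q\in\Sigma_0$ the function $\tau(Q(\mathbf X,-))$ is $S$-multilinear in $\mathbf X$ and
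vanishes on $F_\C$.
\end{proof}

\section{The universal tracial Lie-Rinehart algebra}

We now prove that $(L_\C,R_\C)$ is free. For the pre-Lie type, the three parts below are
those of the universality theorem of \cite{FMM}.

\begin{theorem}[{\bf Universality property}]\label{thm:univ}
Let $(L,R)$ be a tracial Lie-Rinehart algebra of type $\Sigma$, over any field.
\begin{itemize}
\item[a.] Every map $\C\to L$ has exactly one extension to a homomorphism of tracial
algebras $(\ha,\hg)\colon(L_\C,R_\C)\to(L,R)$.
\item[b.] The rule $\hb(r\,w(\mathbf u))=\hg(r)\,w(\ha\mathbf u)$ defines an algebra
homomorphism, and the following diagram commutes:
\[\begin{CD}
L_\C @>{d}>> \El(L_\C) @>{\tau}>> R_\C\\
@V{\ha}VV @V{\hb}VV @V{\hg}VV\\
L @>{d}>> \El(L) @>{\tau}>> R.
\end{CD}\]
\item[c.] For $u\in L_\C$ and $\phi\in\El(L_\C)$ we have
$\hb(\phi)(\ha u)=\ha(\phi(u))$ and $\hb(\nabla_u\phi)=\nabla_{\ha u}\hb(\phi)$.
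\end{itemize}
\end{theorem}

\begin{proof}
{\bf Part a.} The map extends uniquely to a homomorphism of connection algebras
$\alpha\colon F_\C\to L$. For $e\in E_\C$ and $Z\in L$, let $\beta(e)(Z)$ be the image of
$e(z)$ under the extension $F_{\C'}\to L$ with $z\mapsto Z$. Then $\beta$ sends
$w(\mathbf t)$ to $w(\alpha\mathbf t)$. So it is an algebra homomorphism $E_\C\to\El(L)$
with $\beta(\nabla_se)=\nabla_{\alpha s}\beta(e)$.

By (T1) and the conditions $\Sigma_0$, the map $\tau\beta$ factors through $A_\C$. Extend it
to an algebra homomorphism $\hg\colon R_\C\to R$, and put $\ha(rt)=\hg(r)\alpha(t)$. These
choices are forced, which proves uniqueness. By (T2) we have
$\hg(s\rhd r)=\alpha(s)\rhd\hg(r)$ for $r\in A_\C$, and hence for $r\in R_\C$. By
\eqref{eq:ext}, $\ha$ preserves the bracket and the connection.

It remains to compare traces of words in arbitrary elements of $L_\C$. Say that
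$(\phi,\psi)\in\El(L_\C)\times\El(L)$ \emph{matches} if it is a sum of pairs of the forms
\[\big(re,\ \hg(r)\beta(e)\big)\qquad\text{and}\qquad
\big(\omega\cdot u,\ \omega'\cdot\ha u\big),\]
where $\omega,\omega'$ are admissible and $\omega'\ha=\hg\omega$. A matching pair
satisfies $\psi\ha=\ha\phi$ and $\tau\psi=\hg\tau\phi$. The first equation, with
\eqref{eq:rankone} and Lemma~\ref{lem:adm}, shows that matching pairs are closed under
composition. They are closed under $(\nabla_u,\nabla_{\ha u})$ as well, since
$\omega'\ha=\hg\omega$ implies $(\nabla_{\ha u}\omega')\ha=\hg\nabla_u\omega$. The pairs
$(du,d\ha u)$ and $(T(u,-),T(\ha u,-))$ match, because $d(rt)=r\,dt+dr\cdot t$ and
$T(rt,-)=rT(t,-)$. So $(w(\mathbf u),w(\ha\mathbf u))$ matches for every word, as
required.

\medskip\noindent{\bf Parts b and c.} Everything follows from Part a once $\hb$ is well
defined. Suppose that $\phi=\sum r_iw_i(\mathbf u_i)$ is zero on $L_\C$. Let $\phi'$ be the
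endomorphism of $L_{\C'}$ given by the same expression. The homomorphism $L_{\C'}\to L$
with $z\mapsto Z$ sends $\phi'(z)$ to $\sum\hg(r_i)w_i(\ha\mathbf u_i)(Z)$. So it is
enough to show that $\phi'(z)=0$.

We repeat the argument of Lemma~\ref{lem:sep}. By Proposition~\ref{prop:trace},
$M=(O\otimes R_{\C'})\otimes F_{\C'}$ is tracial of type $\Sigma$. Part a gives a
homomorphism $\theta\colon L_\C\to M$ with $c\mapsto c+x^{[m]}z$, fixing the other colors.
Filter $M$, $\El(M)$ and $O\otimes R_{\C'}$ by the multiples of $O_j$. Since
$dh=(\partial h)\,dx$ for $h\in O$, each operation of a tracial algebra lowers the
filtration by at most one. The expression $\phi$ is built from the colors by finitely
many operations. For large $m$, \eqref{eq:tm} therefore gives
\[0=\theta(\phi(t_m))\equiv\phi'(t_m)+\phi'(z)\pmod{O_1M}.\]
Here $\phi'(t_m)$ is the image of $\phi(t_m)=0$ in $L_{\C'}$. Hence $\phi'(z)=0$.
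\end{proof}

\begin{remark}
If $K\in\Sigma_1$ and $\Sigma_0=\emptyset$, as in the post-Lie case, one may prefer to omit
the factors $T(X,-)$ from the words in Definition~\ref{def:trace}. The theorem holds for
this convention too, with the same proof. Indeed, Lemma~\ref{lem:partial} entered that
proof only through $K(s,t,z)$ and $\Sigma_0$.
\end{remark}

\section{Graphs and identities in finite rank}

From now on $\kk$ has characteristic zero. We determine all relations between aromatic
trees, both in the free algebra and in each finite rank.

\subsection{Graphs}
Write $c^{(m)}$ for the symmetrization of $\nabla^mc$.

\begin{definition}
A \emph{graph} has finitely many vertices, each with a label and with numbered
\emph{slots}. A black vertex with $m\ge0$ slots has a label $c^{(m)}$, and a white vertex
with $m\ge2$ slots has a label in $\cN(m)$. There may be one further slot, the
\emph{root}. The edges are given by a bijection $f$ from the vertices to the slots. The
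\emph{degree} is the number of black vertices. Let $\cG^\Sigma$ be the span of the graphs
modulo these relations:
\begin{itemize}
\item[(G1)] Isomorphic graphs are equal, and graphs are linear in the white labels. The
slots of a vertex may be permuted, with the corresponding action on its label (trivial at
a black vertex).
\item[(G2)] An edge between two distinct white vertices may be contracted, by composing
their labels.
\item[(G3)] A graph is zero if it has a label in $\Sigma_1$, or a vertex with label in
$\Sigma_0$ which is joined to its own last slot.
\end{itemize}
For a set $H$ of vertices of a graph, the \emph{alternator} on $H$ is the sum of the graphs
with bijections $f\sigma$, weighted by $\operatorname{sgn}(\sigma)$, over all permutations
$\sigma$ of $H$. Let $\Alt_d$ be the span of the alternators with $|H|>d$.
\end{definition}

Counting slots shows that a graph of degree $n$ has at most $2n$ vertices. The component
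of the root is a tree, and defines an element of $F_\C$. Every other component has one
cycle. Cutting an edge of the cycle gives an element of $E_\C$, whose class in $A_\C$ does
not depend on the edge. Multiplying these factors respects (G1)--(G3), and gives a map
\[\ev\colon\cG^\Sigma\longrightarrow L_\C\oplus R_\C.\]

\begin{lemma}\label{lem:onto}
The map $\ev$ is surjective.
\end{lemma}

\begin{proof}
Apply a power of $\nabla$ to \eqref{eq:ricci} for $P=\nabla^jc$. This shows that exchanging
two adjacent arguments of $\nabla^mc$ changes it by composites of a curvature operation
with some $\nabla^ic$, $i<m$. By induction, $\nabla^mc$ is a linear combination of
composites of curvature operations and maps $c^{(i)}$. Now use Lemma~\ref{lem:span}.
\end{proof}

\subsection{Normal tensors}\label{subsec:normal}
In this subsection $\Sigma$ is basic. We give an algebraic form of the classical normal
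tensors; compare \cite{JM} and \cite[\S28]{KMS}. For $m\ge2$ let $W(m)$ be the
$S_m$-module spanned by symbols $g_{ij}$, for distinct $i,j\in\{1,\dots,m\}$, with the
relations
\[\sum_{i\ne j}g_{ij}=0,\qquad g_{ij}=g_{ji}\ \text{ if }T\in\Sigma_1,\qquad
g_{il}=g_{jl}\ \text{ if }K\in\Sigma_1.\]
In the four basic types its dimension is $m(m-1)-1$, $\binom m2-1$, $m-1$ and $0$
respectively. For any type, $\cN^\Sigma$ denotes the quotient of $\cN$ by the operadic
ideal generated by $\Sigma_1$. By (G2) and (G3), white labels may be read in $\cN^\Sigma$.

\begin{lemma}\label{lem:normal}
There are equivariant maps $W(m)\to\cN^\Sigma(m)$, $g_{ij}\mapsto N_{ij}$, whose images
generate $\cN^\Sigma$.
\end{lemma}

\begin{proof}
Work in $\cN^\Sigma(m)$ modulo composites of two or more curvature operations. By
\eqref{eq:ricci} and its derivatives, $\nabla^{m-2}T$ and $\nabla^{m-3}K$ become symmetric
in the directions of differentiation. Denote their classes by $T_{ij}$ and $K_{ijl}$,
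where the indices tell which variables enter $T$ or $K$. These classes span the quotient
and are skew in $i,j$. The derivatives of \eqref{eq:b1} and \eqref{eq:b2} give
\[K_{ijl}+K_{jli}+K_{lij}=T_{ij}+T_{jl}+T_{li},\qquad K_{ijl}+K_{jpl}+K_{pil}=0.\]
A skew family $a_{ij}$ with $a_{ij}+a_{jp}+a_{pi}=0$ has the form $b_j-b_i$. So the second
relation gives $K_{ijl}=G_{jl}-G_{il}$ for some $G_{ij}$. The first then gives
$T_{ij}-G_{ij}+G_{ji}=b_j-b_i$. Replacing $G_{ij}$ by $G_{ij}+b_j$ and subtracting the
average, we obtain
\begin{equation}\label{eq:G}
T_{ij}=G_{ij}-G_{ji},\qquad K_{ijl}=G_{jl}-G_{il},\qquad\sum G_{ij}=0.
\end{equation}
These equations determine the $G_{ij}$ uniquely. Hence $g_{ij}\mapsto G_{ij}$ is an
equivariant map from $W(m)$ onto the quotient. Lift it to $\cN^\Sigma(m)$ by Maschke's
theorem. The lifts generate, by induction on $m$.
\end{proof}

A graph is \emph{reduced} if its white labels are taken in the spaces $W(m)$. Let
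$\cR^\Sigma$ be the span of the reduced graphs modulo (G1) alone. By the lemma it maps onto
$\cG^\Sigma$. Expanding a white label commutes with changing the edges, so $\Alt_d$ is
spanned by alternators of reduced graphs.

Let $V=\kk^d$. Put $\mathbf W_m=\Hom_{S_m}(W(m),\Hom(V^{\otimes m},V))$, and let
$\mathbf S_m$ be the space of symmetric $m$-linear maps $V^m\to V$. For a commutative
$\kk$-algebra $B$, let $D_B=\bigoplus_iB[[x_1,\dots,x_d]]\,\partial_i$ be the Lie-Rinehart
algebra of formal vector fields. It has rank $d$.

\begin{lemma}\label{lem:real}
There are a connection of type $\Sigma$ on $D_B$ and vector fields indexed by $\C$ for which
the tensors $(N_{ij}(0))\in B\otimes\mathbf W_m$ and $c^{(m)}(0)\in B\otimes\mathbf S_m$ take
arbitrarily prescribed values, for all $m$ and $c$.
\end{lemma}

\begin{proof}
Write $X\rhd Y=\partial_XY+\Gamma(X,Y)$. Let $\Gamma_{ij}$ be the $m$-linear map
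$\partial^{m-2}\Gamma(0)$, with the variables $i,j$ as the arguments of $\Gamma$. A curvature
operation of arity $m$ involves derivatives of $\Gamma$ of order at most $m-2$. Change
$\Gamma$, within the type, by terms of order at least $m-2$. At the origin, operations of
lower arity and their composites are unchanged, while
\[\delta T_{ij}=\delta\Gamma_{ij}-\delta\Gamma_{ji},\qquad
\delta K_{ijl}=\delta\Gamma_{jl}-\delta\Gamma_{il}.\]
If $\sum\delta\Gamma_{ij}=0$, the uniqueness in \eqref{eq:G} gives
$\delta N_{ij}(0)=\delta\Gamma_{ij}$.

Every element of $B\otimes\mathbf W_m$ occurs as such a change $(\delta\Gamma_{ij})$. This is
clear for the arbitrary, torsion-free and pre-Lie types. For the flat type, take
$\Gamma(X,Y)=a^{-1}(\partial_Xa)Y$ with a matrix $a$ such that $a(0)=1$, and change the
Taylor coefficient of $a$ of order $m-1$. So we can prescribe the $N_{ij}(0)$ for
$m=2,3,\dots$ in turn. Finally, $c^{(m)}(0)$ equals $\partial^mc(0)$ plus terms involving
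only lower derivatives of $c$. So these can be prescribed in turn as well.
\end{proof}

\subsection{The identities in rank $d$}
We use the two fundamental theorems of invariant theory \cite{Pro1}. The module
$V^{\otimes p}\otimes(V^*)^{\otimes q}$ has no nonzero $\GL(V)$-invariants for $p\neq q$. For
$p=q$ the map $\kk[S_p]\to\End_{\GL(V)}(V^{\otimes p})$ is onto. Its kernel is zero if
$p\le d$, and is otherwise the ideal generated by the antisymmetrizer on $d+1$ letters.

An \emph{identity in rank $d$} is an element of $L_\C\oplus R_\C$ which is killed by every
homomorphism to an algebra of type $\Sigma$ and rank at most $d$.

\begin{theorem}\label{thm:rank}
Let $\Sigma$ be any type.
\begin{itemize}
\item[a.] The map $\ev\colon\cG^\Sigma\to L_\C\oplus R_\C$ is bijective. If $\Sigma$ is basic,
so is $\cR^\Sigma\to\cG^\Sigma$.
\item[b.] The space of identities in rank $d$ is $\ev(\Alt_d)$.
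\item[c.] If $\Sigma$ is basic and $\kk=\RR$, this is also the space of elements which vanish
for all vector fields on all $d$-dimensional manifolds with a connection of type $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
In an algebra of rank at most $d$, the value of a graph is the contraction of its labels
along its edges. The antisymmetrizer vanishes on tensor powers of order greater than $d$.
So $\ev(\Alt_d)$ consists of identities.

\medskip\noindent{\it Basic types.} Let $B$ be the polynomial algebra on the coordinates of
all $\mathbf W_m$, and of one copy of each $\mathbf S_m$ for each color. Apply
Lemma~\ref{lem:real} to the generic tensors over $B$. By Theorem~\ref{thm:univ} and
evaluation at the origin we obtain
\[\kappa\colon\cR^\Sigma\twoheadrightarrow\cG^\Sigma\twoheadrightarrow L_\C\oplus R_\C
\longrightarrow\big((B\otimes V)\oplus B\big)^{\GL(V)},\]
which contracts the generic tensors along the edges. Fix the numbers of vertices of each
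color and arity, and the presence or absence of a root. The corresponding parts of
$\cR^\Sigma$ and of $(B\otimes V)\oplus B$ are the coinvariants of
\begin{equation}\label{eq:coinv}
\mathcal W\otimes\kk[\text{bijections}]\qquad\text{and}\qquad
\mathcal W\otimes(V^*)^{\otimes\text{vertices}}\otimes V^{\otimes\text{slots}}
\end{equation}
under the finite group which permutes like vertices and the slots of each vertex. Here
$\mathcal W$ is the tensor product of the spaces $W(m)$ over the white vertices. Taking
coinvariants is exact. By the fundamental theorems, $\kappa$ is therefore onto, and its
kernel is spanned by the alternators with $|H|>d$.

In degree $n$ there are no such alternators when $d\ge2n$. So the two surjections above are
bijective, and Parts a and b follow. For Part c, a nonzero value of $\kappa$ is nonzero at
some real point. Apply Lemma~\ref{lem:real} to that point, and truncate $\Gamma$ (or $a$) and
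the vector fields at high order. This gives the required data near $0\in\RR^d$.

\medskip\noindent{\it General types.} Take $B$, $\kappa$ and $\cG=\cR$ for the type of
arbitrary connections. Then $\cG^\Sigma=\cG/I$, where $I$ is spanned by the graphs in (G3).
Let $J\subseteq B$ be the ideal generated by the components at the origin of the tensors $P$
for $P\in\Sigma_1$, and $\tau Q(\dots,-)$ for $Q\in\Sigma_0$. Reduce the generic connection
modulo $J$. As $\Sigma$ is stable under $\nabla$, all covariant derivatives of these tensors
now vanish at the origin. For a tensor whose lowest Taylor term has order $j$, the operators
$\nabla^j$ and $\partial^j$ agree at the origin. Hence these tensors vanish, and $D_{B/J}$ is
of type $\Sigma$.

The ideal $J$ is the image of a $\GL(V)$-equivariant map
\[\bigoplus_{P\in\Sigma_1}B\otimes V^{\otimes m}\otimes V^*\ \oplus\
\bigoplus_{Q\in\Sigma_0}B\otimes V^{\otimes(m-1)}\longrightarrow B,\]
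where $m$ is the arity of $P$ or $Q$. By complete reducibility, each invariant of
$(J\otimes V)\oplus J$ lifts to an invariant of the source tensored with $V\oplus\kk$. By the
first fundamental theorem, the lift is a combination of contractions with one extra vertex.
That vertex has $m$ slots and an outgoing edge, or $m-1$ slots and no outgoing edge.
Substituting $P$, or the trace of $Q$, for it gives a graph as in (G3). So the invariants of
$(J\otimes V)\oplus J$ lie in $\kappa(I)$.

Consequently an element of $\cG$ which vanishes on $D_{B/J}$ lies in $I+\Alt_d$. This proves
Part b. Taking $d\ge2n$ in degree $n$ proves that $\ev$ is injective, and
Lemma~\ref{lem:onto} completes Part a.
\end{proof}

\subsection{The optimal stable range}

\begin{theorem}\label{thm:range}
Let $n\ge1$, and consider identities of degree $n$ in rank $d$.
\begin{itemize}
\item[a.] For every type, there is no nonzero identity in $L_\C$ if
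$d\ge\lfloor 3n/2\rfloor$, and none in $R_\C$ if $d\ge\lceil 3n/2\rceil$. For arbitrary
connections and $|\C|\ge n$, both conditions are also necessary.
\item[b.] If $T\in\Sigma_1$, each of $L_\C$ and $R_\C$ contains a nonzero identity if and only
if $d<n$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Part a.} By Theorem~\ref{thm:rank} it suffices to find the largest $|H|$ for which an
alternator of degree $n$ is nonzero, among reduced graphs for arbitrary connections. Let
$\epsilon=1$ if there is a root and $\epsilon=0$ otherwise. Let $b_2$ be the number of white
vertices with two slots, and $b_3$ the number of other white vertices. There are as many
slots as vertices, so
\[b_2+2b_3\le n-\epsilon.\]
Let $p=n+b_2+b_3-|H|$. This is the number of vertices outside $H$, and also the number of
slots outside $f(H)$.

Suppose that two binary white vertices lie in $H$ and have all their slots in $f(H)$. We may
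assume their labels equal, as $\dim W(2)=1$. Exchanging them acts by one transposition on $H$
and by two on $f(H)$. So the alternator equals its negative and vanishes. A nonzero
alternator therefore has $b_2\le2p+1$, and
\[2|H|=2n+2b_2+2b_3-2p\le2n+b_2+2b_3+1\le3n+1-\epsilon.\]
This proves that the conditions are sufficient.

For necessity write $n-\epsilon=2b_3+b_2$ with $b_2\in\{0,1\}$. Take $n$ black vertices of
distinct colors without slots, $b_3$ ternary white vertices and $b_2$ binary ones. Label these
by the nonzero skew-symmetric elements $\sum_\circlearrowright(g_{12}-g_{21})\in W(3)$ and
$g_{12}-g_{21}\in W(2)$. The numbers of vertices and of slots both equal
$\lfloor(3n+1-\epsilon)/2\rfloor$. Form the alternator on all vertices in the left-hand space
of \eqref{eq:coinv}. It is invariant under permutations of the slots of a vertex, since the
labels are skew. Exchanging two ternary vertices involves $1+3$ transpositions, so it is
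invariant under this too. A nonzero invariant has a nonzero class in the coinvariants. It is
thus a nonzero identity in every rank smaller than the number of its vertices.

\medskip\noindent{\bf Part b.} Use reduced graphs of the torsion-free type. A label $g_{ij}$ is
symmetric in the slots $i$ and $j$. In a nonzero alternator each white vertex therefore has a
slot outside $f(H)$, and $|H|\le n$. Conversely, take the alternator on all vertices of the
path, or of the cycle, with $n$ black vertices of one color. It contains that graph with
coefficient $(n-1)!$. As (G2) and (G3) involve only graphs with white vertices, it is nonzero.
\end{proof}

\begin{example}
For arbitrary connections put $\vartheta(X)=\tau(T(X,-))$. The part of $L_{\{X,Y\}}$ which is
bilinear in $X,Y$ has the basis
\[X\rhd Y,\quad Y\rhd X,\quad T(X,Y),\quad \Div(X)Y,\quad \Div(Y)X,\quad
\vartheta(X)Y,\quad \vartheta(Y)X.\]
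These are independent in dimension at least three. In dimension two the alternator of the
proof is the identity $T(X,Y)=\vartheta(X)Y-\vartheta(Y)X$.
\end{example}

\begin{example}\label{ex:nil}
Part c of Theorem~\ref{thm:rank} does not extend to all types. Add $T(X,T(Y,Z))=0$ to the
post-Lie conditions. All these identities have arity at least three, so the aroma
$\vartheta(c)$ is nonzero. But it vanishes on every manifold of this type, since $T(X,-)$ is
nilpotent. By Part b it is detected over a ring with nilpotent elements.
\end{example}

\section{Invariant connections}

We show that the phenomenon of Example~\ref{ex:nil} does not occur for the three invariant
types. In this section $\kk=\RR$ and $\Sigma$ is one of these types.

\subsection{Reminder on reductive pairs}
A \emph{pair} is a Lie algebra $\fg=\fh\oplus\fm$ with $[\fh,\fh]\subseteq\fh$ and
$[\fh,\fm]\subseteq\fm$. In the post-Lie type we require $\fh=0$, and in the symmetric type
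$[\fm,\fm]\subseteq\fh$. The operations
\[T(x,y)=-[x,y]_\fm,\qquad K(x,y,w)=-[[x,y]_\fh,w]\]
make $\fm$, up to signs, a Lie algebra, a Lie triple system or a Lie-Yamaguti algebra
respectively. We call these \emph{tangent algebras}. Their axioms are skew-symmetry,
\eqref{eq:b1}, \eqref{eq:b2}, and \eqref{eq:ricci} for $P=T,K$, with the operations in
$\Sigma_1$ set to zero. Every tangent algebra comes from a pair, and every finite-dimensional
one is given by the torsion and curvature at a point of a manifold of type $\Sigma$
\cite{Nom,Yam}.

It follows that $\cN^\Sigma$ is the operad of tangent algebras. Indeed, it is a quotient of that
operad, and the kernel vanishes on the finite-dimensional nilpotent quotients of free tangent
algebras. Theorem~\ref{thm:rank} thus describes $L_\C$ by aromatic trees whose white vertices
are Lie, Lie triple or Lie-Yamaguti brackets.

Let $\fg=\fh\oplus\fm$ now be the free pair on a space
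$D=\langle v_1,\dots,v_n\rangle\subseteq\fm$, graded with $D$ in degree one. A tangent subalgebra
$\fm'$ lies in the subpair $[\fm',\fm']_\fh\oplus\fm'$. So $D$ generates $\fm$, which is therefore
the free tangent algebra. In the post-Lie and symmetric types, $\fg$ is the free Lie algebra
$\Lie(D)$. The reductive type requires more work.

\begin{lemma}\label{lem:red}
In the reductive type the following hold.
\begin{itemize}
\item[a.] The Lie algebra $\fh$ is free.
\item[b.] Let $\sigma$ be a finite-dimensional representation of $\fh$, and let $q\ge1$. There are
a finite-dimensional pair $\bar\fg$ and a Lie homomorphism $\fg\to\bar\fg$ which maps $\fh$ onto
$\bar\fh$ and $\fm_{\le q}$ into $\bar\fm$, such that $\sigma$ factors through $\bar\fh$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho\colon\fh\to\mathfrak a$ be a Lie homomorphism and let $a_i\in\mathfrak a$. Then
$\mathfrak a\times\fg$ is a pair, with summands $\{(\rho h,h)\}$ and $\mathfrak a\times\fm$. Sending
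$v_i$ to $(a_i,v_i)$ gives a section of the projection to $\fg$, hence an extension of $\rho$ to
$\fg$ with $v_i\mapsto a_i$. It is unique, since a subalgebra containing $\fh$ is a subpair. So
$\fg$ is the free product of $\fh$ and $\Lie(D)$, that is,
\[\fg=\fh\ltimes\Lie(Y),\qquad Y=U(\fh)\otimes D.\]
Thus $\fm$ is the graph of a degree-preserving $\fh$-module map $\Lambda\colon\Lie(Y)\to\fh$.

Let $\Theta$ be the tensor algebra of $Y$. Using the Dynkin projection onto $\Lie(Y)$
\cite{Reu}, extend $\Lambda$ to a module map on $Y\otimes\Theta$. Since $Y$ is a free module,
module maps on $Y\otimes\Theta$ correspond bijectively to linear maps on $D\otimes\Theta$.

\medskip\noindent{\bf Part a.} Let $\tilde\fh\to\fh$ be a surjection from a free Lie algebra, and
put $\tilde Y=U(\tilde\fh)\otimes D$. By the last observation, applied to $\tilde\fh$, the map
$\Lambda$ lifts to a module map $\Lie(\tilde Y)\to\tilde\fh$. Its graph makes
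$\tilde\fh\ltimes\Lie(\tilde Y)$ a pair which maps onto $\fg$. This surjection splits, as $\fg$ is a
free pair. So $\fh$ embeds in $\tilde\fh$, and subalgebras of free Lie algebras are free
\cite{Reu}.

\medskip\noindent{\bf Part b.} Let $\Lambda'$ be the module map which equals $\Lambda$ on
$D\otimes\Theta_{<q}$ and is zero on $D\otimes\Theta_{\ge q}$. It agrees with $\Lambda$ in degrees at
most $q$, and vanishes on $Y\otimes\Theta_{\ge q}$. Put $\fh_0=\fh_{>q}\cap\ker\sigma$ and
$\bar\fh=\fh/\fh_0$. Let $Y_0$ be the kernel of the module map
\[Y\longrightarrow Y/Y_{\ge q}\ \oplus\ \Hom(\Theta/\Theta_{\ge q},\bar\fh)\]
whose second component is induced by $\Lambda'$. The target is finite-dimensional and is killed
by $\fh_0$. Let $\mathcal I$ be the ideal of $\Theta$ generated by $Y_0$ and $Y^{\otimes(q+1)}$. It
has finite codimension and lies in $Y_0\otimes\Theta+Y\otimes\Theta_{\ge q}$. Hence
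$\Lambda'(\mathcal I)\subseteq\fh_0$. Take
$\bar\fg=\bar\fh\ltimes\big(\Lie(Y)/(\Lie(Y)\cap\mathcal I)\big)$, and let $\bar\fm$ be the graph of
the map induced by $\Lambda'$.
\end{proof}

\subsection{Independence on manifolds}
Let $E_0$ be the algebra of those elements of the free tangent algebra on $v_1,\dots,v_n,z$ which
are linear in $z$ and of positive degree in the $v_i$. The elements of
$\mathfrak w=E_0/[E_0,E_0]$ are called \emph{wheels}. Taking traces assigns a number to a wheel
whenever the $v_i$ are chosen in a finite-dimensional tangent algebra.

\begin{lemma}\label{lem:wheel}
Every nonzero wheel has a nonzero value in some finite-dimensional tangent algebra.
\end{lemma}

\begin{proof}
Call a $\fg$-module $M=M_\fh\oplus M_\fm$ \emph{split} if $\fg\ltimes M$ is again a pair of the given
type. The blocks of the action give a representation of a quiver with vertices $\fh$ and $\fm$.
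Its arrows are:
\begin{itemize}
\item in the post-Lie type, a loop at $\fm$ for each $v_i$ (and $M_\fh=0$);
\item in the symmetric type, arrows $\fh\to\fm$ and $\fm\to\fh$ for each $v_i$;
\item in the reductive type, all three of these for each $v_i$, and a loop at $\fm$ for each free
generator of $\fh$.
\end{itemize}
We claim that every representation of the quiver arises in this way, and that $\fg$ acts by linear
combinations of paths. This is clear in the first two cases. In the third, splitness means that
$\fh$ preserves both summands and that $\fm M_\fh\subseteq M_\fm$. The last family of loops defines
$\sigma\colon\fh\to\gl(M_\fm)$. Then
\begin{equation}\label{eq:gsigma}
\gl(M)\times\fg=\big(\gl(M_\fh)+\{(\sigma h,h)\}\big)\oplus
\big(\{a: aM_\fh\subseteq M_\fm\}\times\fm\big)
\end{equation}
is a pair. The remaining arrows lift the $v_i$ to its second summand, and the resulting section
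defines the action of $\fg$. The elements of $\fg$ acting by combinations of paths form a subpair
containing $D$, which proves the claim.

In the free pair on $D\oplus\RR z$, the part linear in $z$ is a split module generated by $z$. So
$p\mapsto p\cdot z$ maps the algebra of nontrivial closed paths at $\fm$ onto $E_0$. A nonzero wheel
$[e]$ is therefore the image of a nonzero combination of cyclic paths. By the fundamental theorems,
traces of distinct cyclic paths are linearly independent on representations of large finite
dimension. Hence $e$ has nonzero trace on $M_\fm$ for some finite-dimensional split module $M$.

It remains to replace $\fg$ by a finite-dimensional pair $\fg'=\fh'\oplus\fm'$. In the first two
cases take $\fg'=\gl(M)$, with $\fh'$ zero or block diagonal. In the third, let $q$ bound the degree
of $e$, take $\bar\fg$ from Lemma~\ref{lem:red}, and let $\fg'=\gl(M)\times\bar\fg$, decomposed as in
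\eqref{eq:gsigma}. In all cases $M$ is a split $\fg'$-module, and the Lie homomorphism $\fg\to\fg'$
respects the decompositions up to the degree of $e$. So $e$ acts on $M_\fm$ as before. Its traces on
the tangent algebras $\fm'\oplus M_\fm$ and $\fm'$ then differ, and one of them is nonzero.
\end{proof}

\begin{theorem}\label{thm:inv}
For an invariant type, every nonzero element of $L_\C$ or $R_\C$ is nonzero for some vector fields on
some manifold with a connection of that type.
\end{theorem}

\begin{proof}
By scaling and polarization we may assume that $\C=\{1,\dots,n\}$ and that the element is multilinear
in the colors. By Theorem~\ref{thm:rank} we may regard it as an element of $\cG^\Sigma$. In each graph
replace the black vertex $j$ by a leaf $v_j$, and detach its incoming edges, marking them by $j$. Mark
the root by $0$. The graph falls apart into wheels and marked elements of $\fm$, from which it can be
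reassembled. The relations (G2) and (G3) act within these pieces. So the multilinear part of
$\cG^\Sigma$ embeds in $\Sym(\mathfrak z)$, where $\mathfrak z=\fm^{\oplus(n+1)}\oplus\mathfrak w$.

Consider a finite-dimensional tangent algebra with vectors $v_1,\dots,v_n$ and linear forms
$\xi_0,\dots,\xi_n$. It defines a linear form on $\mathfrak z$, by applying $\xi_j$ on the $j$-th copy of
$\fm$ and the trace on $\mathfrak w$. Realize the algebra at a point of a manifold. As in
Lemma~\ref{lem:real}, choose the $j$-th vector field so that its $m$-th symmetrized covariant derivative
there is $v_j\otimes\xi_j^{\otimes m}$, for all $m\le2n$. The value of a graph at that point, paired with
$\xi_0$ if it has a root, is then the value of the corresponding polynomial on this linear form.

Direct products of tangent algebras show that these linear forms are closed under addition. They also
separate the points of $\mathfrak z$. Indeed, an element with a nonzero wheel component is detected by
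Lemma~\ref{lem:wheel} with all $\xi_j=0$, and any other nonzero element by a nilpotent quotient of $\fm$.
Their restrictions to a finite-dimensional subspace of $\mathfrak z$ thus contain all positive integer
combinations of a basis of its dual. No nonzero polynomial vanishes on such a set.
\end{proof}

This theorem concerns all dimensions together. For the invariant types we do not determine the identities
of real manifolds of one fixed dimension. Theorem~\ref{thm:rank} determines those of all algebras of that
rank.

\section{Remarks on equivariance}

We close with the geometric meaning of $L_\C$. A \emph{natural polynomial operator} in dimension $d$ is a
formula, polynomial in finitely many derivatives of the Christoffel symbols and of vector fields indexed by
$\C$, which defines the same vector field or function in every chart. The classical reduction to normal
coordinates \cite[\S28]{KMS} now gives the following.

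\begin{corollary}
For arbitrary, for torsion-free and for pre-Lie connections, and for every $d$, the space of natural
polynomial operators in dimension $d$ is $(L_\C\oplus R_\C)/\ev(\Alt_d)$.
\end{corollary}

\begin{proof}
In geodesic normal coordinates $\Gamma_x(x,x)=0$. So $\sum\Gamma_{ij}=0$, and the Taylor coefficients of
$\Gamma$ lie in the spaces $\mathbf W_m$. By the proof of Lemma~\ref{lem:real}, the tensors $N_{ij}(0)$ and
$c^{(m)}(0)$ arise from the Taylor coefficients by a unitriangular polynomial substitution. A natural
operator is therefore a polynomial in these tensors. It is $\GL(V)$-equivariant, since linear maps preserve
normal coordinates, and so it lies in the image of $\kappa$. The kernel is given by Theorem~\ref{thm:rank}.
\end{proof}

For arbitrary connections, Theorem~\ref{thm:range} therefore says that every natural $n$-linear operator on
vector fields has a \emph{unique} aromatic expansion precisely when $d\ge\lfloor 3n/2\rfloor$.

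\end{document}
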